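\documentclass{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\title[The sharp fractional Hardy inequality]
{A short proof of the sharp fractional Hardy inequality on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D10; Secondary 46E35}
\keywords{Fractional Hardy inequality, best constant, half-space}

\begin{document}

\begin{abstract}
The Bogdan--Dyda inequality and the optimality of its constant are both
derived from one change of variables and the triangle inequality.
\end{abstract}

\maketitle

\section{Main result and discussion}\label{sec:main}

Fix an integer $d\geq 1$ and a number $\alpha\in(0,2)$, and put
$D=\{x\in\R^d:\,x_d>0\}$. We give a short and complete proof of the following
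theorem of Bogdan and Dyda \cite[Theorem~1]{BD}.

\begin{thm}\label{thm:hardy}
Let
\begin{equation}\label{eq:kappa}
\kappa_{d,\alpha}=
\frac{\pi^{\frac{d-1}{2}}\Gamma(\frac{1+\alpha}{2})}{\Gamma(\frac{d+\alpha}{2})}\,
\frac{B\left(\frac{1+\alpha}{2},\frac{2-\alpha}{2}\right)-2^{\alpha}}{\alpha 2^{\alpha}}\,.
\end{equation}
Then all $u\in C_c(D)$ satisfy
\begin{equation}\label{eq:hardy}
\E(u):=\frac12\int_D\!\int_D\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy
\;\geq\;\kappa_{d,\alpha}\int_D u^2(x)\,x_d^{-\alpha}\,dx\,.
\end{equation}
No larger constant has this property, even on $C_c^\infty(D)$.
\end{thm}

As usual, $\Gamma$ and $B$ are Euler's functions. Elements of $C_c(D)$ are
real-valued, continuous and compactly supported in $D$, and we extend them by
zero to $\R^d$. The value $\E(u)=\infty$ is allowed.

The proof in \cite{BD} computes the regional fractional Laplacian of
$x_d^{(\alpha-1)/2}$, a principal value integral, and then uses a ground state
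representation. For optimality, the remainder in that representation is split
into six integrals, with different test functions for $\alpha<1$ and
$\alpha\geq1$. Frank and Seiringer \cite{FS2} extended the theorem to all
exponents of integrability by a non-linear ground state method. They obtain
optimality in two stages: the half-line is handled as in \cite{FS1}, and a
second limit, with horizontal cut-offs, gives higher dimensions. See also
\cite{BBZ} for a treatment by supersolutions, and \cite{BDS} for the
criticality of the weight when $d=1$.

The work closest to this note is that of Beckner \cite{Be}, and the idea of
deducing \eqref{eq:hardy} from group symmetry and the triangle inequality is
his. He transfers the problem to hyperbolic space, viewed as a non-unimodular
group, and applies a non-linear Stein--Weiss lemma for such groups. He also
gives a second proof, which uses the product structure of $D$ and the
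inequality on the whole space.\footnote{Only parts of \cite{Be} were available
to me, and I claim no priority over it for any individual step.}

Our lower bound is Beckner's idea reduced to the single substitution
$y=x+x_dh$, $h\in D$. The main simplification is that the resulting formula
\eqref{eq:main} also yields optimality in a few lines, for all $d$ and $\alpha$
at once. There are two reasons for this. First, we only use pairs with
$y_d>x_d$, so points are never moved towards the boundary, and one Lipschitz
estimate covers all $x$ and $h$. Second, we split the integrand so that the
error term contains no power weight, and its integral is found by scaling.
Thus the proof needs no principal values, no reduction to dimension one, no
approximation of $u$, and no general lemma on groups or ground states.

As in \cite{BD}, the test functions are cut-offs of $x_d^{(\alpha-1)/2}$.
Spreading a fixed bump in a logarithmic variable is a standard device. Here it
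produces almost invariant functions on the affine group, in the spirit of
F{\o}lner \cite{Fo}, but no result of that theory is used. The proof follows
now, and the one explicit integral it requires is evaluated in
Section~\ref{sec:app}.

We write $x=(x',x_d)$, where $x'\in\R^{d-1}$ is omitted if $d=1$, and
$s\wedge t=\min\{s,t\}$. The Lebesgue measure of a set $A$ is $|A|$.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $p=(\alpha-1)/2$ and $\mu(dx)=dx/x_d$, and let $\|\cdot\|$ be the norm of
$L^2(D,\mu)$. We write $u\in C_c(D)$ as $u(x)=x_d^p\,v(x)$, so that
$$
\int_D u^2(x)\,x_d^{-\alpha}\,dx=\|v\|^2<\infty\,.
$$
For $h\in D$ we put
$$
T_hx=x+x_dh\,,\qquad a_h=(1+h_d)^p\,.
$$
The linear map $T_h$ is a bijection of $D$, and it multiplies both volume and
the last coordinate by $1+h_d$. Hence it preserves $\mu$, and
$\|v\circ T_h\|=\|v\|$.

By symmetry, we may drop the factor $\frac12$ in $\E(u)$ and integrate only
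over $y_d>x_d$. For fixed $x$, these $y$ are exactly the points $T_hx$ with
$h\in D$, and
$$
dy=x_d^d\,dh\,,\qquad |y-x|=x_d|h|\,,\qquad
u(y)-u(x)=x_d^p\,\big(a_hv(T_hx)-v(x)\big)\,.
$$
Since $2p-\alpha=-1$, Tonelli's theorem gives
\begin{equation}\label{eq:main}
\E(u)=\int_D\|a_h\,v\circ T_h-v\|^2\,\frac{dh}{|h|^{d+\alpha}}\,.
\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:triangle}
|a_h-1|\,\|v\|\;\leq\;\|a_h\,v\circ T_h-v\|\;\leq\;
|a_h-1|\,\|v\|+\|v\circ T_h-v\|\,.
\end{equation}
On the left we used $\|a_h\,v\circ T_h\|=a_h\|v\|$, and on the right we wrote
$a_h\,v\circ T_h-v=(a_h-1)\,v\circ T_h+(v\circ T_h-v)$.
Lemma~\ref{lem:const} below states that
$\int_D(a_h-1)^2|h|^{-d-\alpha}\,dh=\kappa_{d,\alpha}$. So \eqref{eq:main} and
the left half of \eqref{eq:triangle} prove \eqref{eq:hardy}.

The right half of \eqref{eq:triangle} will give optimality. Fix a non-zero
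$\varphi\in C_c^\infty(D)$, and a number $c$ such that
$|\varphi(\xi)-\varphi(\eta)|\leq c\,(1\wedge|\xi-\eta|)$ for all
$\xi,\eta\in\R^d$. For $n\geq1$ take
$$
v(x)=\varphi\Big(\frac{x'}{n},\,-\frac{\log x_d}{n}\Big)\,,\qquad
u(x)=x_d^p\,v(x)\,,\qquad x\in D\,.
$$
The map $x\mapsto(x',-\log x_d)/n$ is a diffeomorphism of $D$ onto $\R^d$ which
carries $\mu$ to $n^d$ times the Lebesgue measure. Hence $u\in C_c^\infty(D)$,
and
\begin{equation}\label{eq:size}
\|v\|^2=n^d\int_{\R^d}\varphi^2(\xi)\,d\xi>0\,,\qquad
\mu(\supp v)=n^d\,|\supp\varphi|\,.
\end{equation}
Moreover,
$$
|v(T_hx)-v(x)|\leq c\,\Big(1\wedge\frac{|h|}{n}\Big)\,,\qquad x,h\in D\,.
$$
Indeed, if $x_d\geq1$, then both values of $v$ are zero, because $\varphi$
vanishes outside $D$. If $x_d<1$, then the two arguments of $\varphi$ differ by
the vector $(x_dh',-\log(1+h_d))/n$, whose length is at most $|h|/n$.

Since $T_h$ preserves $\mu$, the function $v\circ T_h-v$ vanishes outside a set
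of $\mu$-measure at most $2\mu(\supp v)$. By \eqref{eq:size}, therefore,
$$
\|v\circ T_h-v\|\leq C\,\Big(1\wedge\frac{|h|}{n}\Big)\,\|v\|\,,
$$
where $C^2=2c^2|\supp\varphi|\big/\!\int\varphi^2$ depends on neither $n$ nor
$h$. We insert this into \eqref{eq:triangle} and \eqref{eq:main}, apply the
triangle inequality in $L^2(D,|h|^{-d-\alpha}dh)$, and substitute $h=nz$ in the
error term. The result is
\begin{equation}\label{eq:upper}
\frac{\E(u)^{1/2}}{\|v\|}\leq\kappa_{d,\alpha}^{1/2}
+C\,n^{-\alpha/2}\left(\int_D\frac{(1\wedge|z|)^2}{|z|^{d+\alpha}}\,dz\right)^{1/2}.
\end{equation}
The last integral is finite because $0<\alpha<2$. Thus \eqref{eq:hardy} with
any constant larger than $\kappa_{d,\alpha}$ fails for this $u$ once $n$ is
large.
\end{proof}

\section{Appendix}\label{sec:app}

The calculation below uses two integrations by parts and the duplication
formula, as does \cite[Lemma~2]{BD}. We keep the terms together, so all the
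integrals converge and $\alpha=1$ needs no separate treatment.

\begin{lem}\label{lem:const}
If $0<\alpha<2$ and $p=(\alpha-1)/2$, then
$$
\int_D\frac{\big((1+h_d)^p-1\big)^2}{|h|^{d+\alpha}}\,dh=\kappa_{d,\alpha}\,.
$$
\end{lem}

\begin{proof}
Integrating the identity
$\Gamma(\frac{d+\alpha}{2})|h|^{-d-\alpha}
=\int_0^\infty s^{\frac{d+\alpha}{2}-1}e^{-s|h|^2}\,ds$
with respect to $h'$ gives
\begin{equation}\label{eq:horizontal}
\int_{\R^{d-1}}\frac{dh'}{|h|^{d+\alpha}}
=\frac{\pi^{\frac{d-1}{2}}\Gamma(\frac{1+\alpha}{2})}{\Gamma(\frac{d+\alpha}{2})}\,
h_d^{-1-\alpha}\,.
\end{equation}
(For $d=1$ there is nothing to integrate.) It remains to find
$J=\int_0^\infty f(t)\,t^{-1-\alpha}\,dt$, where $f(t)=((1+t)^p-1)^2$. We have
$f'=(\alpha-1)g$, with
$$
g(t)=(1+t)^{\alpha-2}-(1+t)^{(\alpha-3)/2}\,.
$$
Both $t^{-\alpha}f(t)$ and $t^{1-\alpha}g(t)$ tend to zero as $t\to0^+$ and as
$t\to\infty$. We integrate by parts twice and then use
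$B(a,b)=\int_0^\infty t^{a-1}(1+t)^{-a-b}\,dt$, $a,b>0$:
\begin{align*}
\alpha J&=(\alpha-1)\int_0^\infty t^{-\alpha}g(t)\,dt
=\int_0^\infty t^{1-\alpha}g'(t)\,dt\\
&=(\alpha-2)\,B(2-\alpha,1)
+\frac{3-\alpha}{2}\,B\Big(2-\alpha,\frac{1+\alpha}{2}\Big)
=-1+\frac{\Gamma(2-\alpha)\,\Gamma(\frac{1+\alpha}{2})}{\Gamma(\frac{3-\alpha}{2})}\,.
\end{align*}
Legendre's duplication formula reads
$\Gamma(2-\alpha)=2^{-\alpha}\,\Gamma(\frac{2-\alpha}{2})\,
\Gamma(\frac{3-\alpha}{2})/\Gamma(\frac32)$. Hence
$\alpha J=2^{-\alpha}B(\frac{1+\alpha}{2},\frac{2-\alpha}{2})-1$, which together
with \eqref{eq:horizontal} gives \eqref{eq:kappa}.
\end{proof}

The proof in Section~\ref{sec:main} makes no use of the inner product. Let
$1\leq q<\infty$ and $0<\alpha<q$, take $p=(\alpha-1)/q$, and replace $L^2$ by
$L^q$. The same steps then show that
$$
\frac12\int_D\!\int_D\frac{|u(x)-u(y)|^q}{|x-y|^{d+\alpha}}\,dx\,dy
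\geq\int_D\frac{|(1+h_d)^{p}-1|^q}{|h|^{d+\alpha}}\,dh\,
\int_D|u(x)|^q\,x_d^{-\alpha}\,dx
$$
for $u\in C_c(D)$, and that the constant is optimal; the error in
\eqref{eq:upper} becomes $O(n^{-\alpha/q})$. By \eqref{eq:horizontal} and the
substitution $r=1/(1+h_d)$, this is the sharp inequality of Frank and Seiringer
\cite[Theorem~1.1]{FS2}.

\end{document}
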